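# Connectivity of chamber graphs of buildings by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björner and Vorwerk proved that the chamber graph of a thick, spherical, locally finite building, which is regular of some degree $q$, is $q$-connected. We replace their construction of disjoint galleries by one double count. If a chamber of a minimal separating set $X$ has $a$ neighbours on one side of $X$ and $b$ on the other, then $|X|\ge q+(a-1)(b-1)$. The argument extends to 2-spherical buildings, and its equality case determines all minimum separating sets.

## 1. Introduction

Let $\Delta$ be a building of type $(W,S)$, with $S$ finite and nonempty, viewed as a simplicial complex. Its maximal faces are *chambers*, and its faces of codimension one are *walls*. The *chamber graph* $G$ joins two chambers when they share a wall. The building is

- *thick* if every wall lies in at least three chambers;
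- *locally finite* if every wall lies in finitely many chambers;
- *spherical* if $W$ is finite;
- *2-spherical* if $st$ has finite order for all $s,t\in S$.

We say that $\Delta$ has *parameters* $(q_s)_{s\in S}$ if the $q_s$ are positive integers and every wall of type $s$ lies in exactly $q_s+1$ chambers. Then $G$ is regular of degree
$$q=\sum_{s\in S}q_s .$$
It is classical that every thick, locally finite, 2-spherical building has parameters. The appendix recalls the proof.

A set $X$ of vertices *separates* $G$ if $G-X$ has at least two components. A graph is *$q$-connected* if it has more than $q$ vertices and no set of fewer than $q$ vertices separates it.

### Previous results

The main theorem of Björner and Vorwerk [4, Theorem 4.4] says that $G$ is $q$-connected when $\Delta$ is thick, spherical and locally finite. I know of no other proof of this theorem.

Their proof uses Liu's criterion to reduce the problem to finding $q$ disjoint paths between two chambers at distance two. They first build fans of disjoint paths, in three cases according as two generators are equal, commute, or do not commute. The last case requires a matching and an apartment for each matched pair. They then splice the fans and use the Coxeter group to compare paths from different fans. Separately, they treat 2-spherical Coxeter complexes [4, Theorem 3.2] and, in ten cases, geometric lattices [4, Theorem 5.3].

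Some related cases were known earlier. Finite Coxeter complexes are covered by Balinski's theorem [3]. Rank two follows from the theorem of Balbuena, García-Vázquez and Marcote [2] on restricted edge-connectivity of graphs whose diameter is at most their girth minus two. Connectivity also equals degree for $\{0,2\}$-graphs [6] and for distance-regular graphs [5]. None of these results is used below.

### What is new

The main contribution is a short proof of the following statement. It contains the main theorem of [4] and, when all $q_s=1$, the theorem on Coxeter complexes.

**Theorem 1.** *The chamber graph of a 2-spherical building with parameters $(q_s)$ is $q$-connected, where $q=\sum_s q_s$. In particular, this holds for every thick, spherical, locally finite building.*

The whole proof is in Section 2. It constructs no disjoint paths and has no case distinction. Two ideas are retained from [4]: we work near one vertex of a minimal separating set, as in the proof of Liu's criterion, and we go around that vertex along cycles of rank two. The difference is that we count all these cycles and allow them to overlap.

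Theorem 1 also covers infinite buildings, such as the thick, locally finite, irreducible affine buildings of dimension at least two. The hypothesis of 2-sphericity cannot simply be dropped, as trees show [4, Remark 4.5].

Sections 3 and 4 give two by-products, neither of which is needed for Theorem 1. The first appears to be new: in the thick case, every separating set of size $q$ is the neighbourhood of a chamber. The second is a short proof of the theorem of [4] on geometric lattices.

## 2. Proof of Theorem 1

The link $L_\sigma$ of a face $\sigma$ of codimension two is a graph. Its vertices correspond to the walls containing $\sigma$, and we identify its edges with the chambers containing $\sigma$. Two such chambers are adjacent in $G$ if they share an endpoint in $L_\sigma$. Otherwise their intersection is exactly $\sigma$.

We use two basic facts about buildings; see [1, Chapter 4] or [7, Chapter 3].

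* The chamber graph $G$ is connected.
* If $\sigma$ has cotype $\{s,t\}$ and $st$ has finite order $m\ge2$, then $L_\sigma$ is a *generalized $m$-gon*, that is, a bipartite graph of diameter $m$ and girth $2m$. Its two vertex classes consist of walls of type $s$ and of type $t$.

In our setting the degrees in the two classes are $q_s+1$ and $q_t+1$. Call a cycle of length $2m$ in $L_\sigma$ a *circuit*.

**Lemma.** *There is an integer $\lambda=\lambda_\sigma\ge1$ such that, in $L_\sigma$,*

(a) *every path with three edges lies on exactly $\lambda$ circuits;*

(b) *any two disjoint edges lie together on at most $\lambda$ circuits.*

*Proof.* (a) A path with $m+1$ edges lies on exactly one circuit. Indeed, its ends are at distance at most $m$, hence at most $m-1$ by parity. Since the girth is $2m$, the shortest path between the ends is unique and completes the given path to a circuit.

A path with three edges has one end of type $s$. The circuits through it therefore correspond to the ways of prolonging it at that end by $m-2$ edges. Their number is $\lambda=q_sq_tq_s\cdots$, with $m-2$ factors.

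(b) Suppose that disjoint edges $e,f$ lie on a circuit. This circuit contains a path $e\gamma f$, where $\gamma$ has between $1$ and $m-1$ edges. Every circuit through $e$ and $f$ joins the ends of $\gamma$ by an arc with at most $m$ edges. Since the girth is $2m$, that arc is $\gamma$. So all these circuits contain the path $e\gamma f$, and (a) applies to its first three edges. ∎

**Proof of Theorem 1.** Being $q$-regular, $G$ has more than $q$ vertices. Let $X$ be a finite separating set, minimal under inclusion. We must show that $|X|\ge q$.

Colour one component of $G-X$ red and the others blue. Since $G$ is connected, we can choose $B\in X$. Suppose $B$ has $a$ red neighbours, $b$ blue neighbours and $c$ neighbours in $X$. Then $a+b+c=q$. Also $a,b\ge1$, since otherwise $X\setminus\{B\}$ would separate $G$.

A red neighbour $C$ and a blue neighbour $D$ of $B$ are not adjacent, so they meet $B$ in different walls. Hence $\sigma=B\cap C\cap D$ has codimension two, and $C,B,D$ is a path with three edges in $L_\sigma$. For each face $\sigma\subset B$ of codimension two, let

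* $r_\sigma$ be the number of these red–blue paths in $L_\sigma$, so that $\sum_\sigma r_\sigma=ab$;
* $x_\sigma$ be the number of chambers $F\in X$ with $F\cap B=\sigma$.

Count the circuits of $L_\sigma$ on which $B$ lies between a red and a blue chamber. By (a), there are exactly $\lambda r_\sigma$ of them. Each leads from red to blue the other way round, avoiding $B$, so it contains another chamber $F\in X$. This edge $F$ is disjoint from the edge $B$, which means that $F\cap B=\sigma$. By (b), each such $F$ lies on at most $\lambda$ of the circuits counted. Therefore
$$\lambda r_\sigma\le\lambda x_\sigma. \tag{1}$$

Cancel $\lambda$ and sum over $\sigma$. Counting also $B$ and its $c$ neighbours in $X$, we obtain
$$|X|\ \ge\ 1+c+\sum_\sigma x_\sigma\ \ge\ 1+c+ab\ =\ q+(a-1)(b-1)\ \ge\ q. \tag{2}$$
This proves the theorem. ∎

## 3. The equality case

**Theorem 2.** *Let $\Delta$ be a thick, locally finite, 2-spherical building. Every set of $q$ chambers that separates $G$ is the set of neighbours of a single chamber.*

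Thickness cannot be dropped: the Coxeter complex of type $A_2$ has a hexagon as its chamber graph, and two opposite vertices separate it.

*Proof.* Let $X$ be a separating set of size $q$, and colour $G-X$ as before. By Theorem 1, $X$ is minimal. So for every $B\in X$, equality holds throughout (2), and hence in the double count (1). This gives $a=1$ or $b=1$, together with the following statement.

> $(*)$ If $B,F\in X$ are distinct and not adjacent, then $\sigma=B\cap F$ has codimension two. Exactly $\lambda_\sigma$ circuits of $L_\sigma$ pass through $B$ and $F$, and on each of them $B$ lies between a red and a blue chamber.

Fix $B\in X$. Interchanging the names of the colours if necessary, assume that $B$ has a unique red neighbour $C$. Since $|X|=q$, it suffices to show that every chamber of $X$ is adjacent to $C$. Suppose that $F\in X$ is not. In particular, $F\neq B$.

Suppose first that $F$ is adjacent to $B$. By thickness, the wall $B\cap C$ lies in a third chamber $E$. This chamber is not red, by the uniqueness of $C$. It is not blue, because it is adjacent to $C$. So $E\in X$. Since $F$ does not contain the wall $B\cap C$, the chambers $E,B,F$ form a path with three edges in a link. On a circuit through this path, $E$ is next to the uncoloured chamber $B$. This contradicts $(*)$ for the pair $E,F$.

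Thus $F$ is not adjacent to $B$, and we work in the generalized $m$-gon $L_{B\cap F}$. By $(*)$, there are $\lambda$ circuits through $B$ and $F$, and all contain $C$. By the proof of part (b) of the Lemma, they also contain a common path $B\gamma F$. Since $C$ is not adjacent to $F$, we have $m\ge3$, and $\gamma$ is not the single edge $C$. So $C$ and $B\gamma F$ together have at least four edges, and all $\lambda$ circuits contain a common path $e_1e_2e_3e_4$.

By thickness, there is a path $e_1e_2e_3e_4'$ with $e_4'\ne e_4$. As $4\le m+1$, it extends to a path with $m+1$ edges, and so lies on a circuit. We have found $\lambda+1$ circuits through $e_1e_2e_3$, contradicting part (a) of the Lemma. ∎

## 4. Geometric lattices

The chamber graph of a finite geometric lattice has the maximal chains as its vertices. Two chains are adjacent if they differ in exactly one element.

**Theorem 3** (Björner–Vorwerk [4, Theorem 5.3]). *Let $P$ be a finite geometric lattice of rank $n\ge2$ in which every open interval of length two has at least $k+1$ elements, where $k\ge1$. Then its chamber graph is $k(n-1)$-connected.*

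*Proof.* Every vertex has degree at least $k(n-1)$, so there are more than $k(n-1)$ vertices. The graph is connected, by induction on the rank: the chains through a given atom form a connected set, and any two distinct atoms $x,y$ lie in adjacent chains through $x\vee y$.

Choose $X$, the colouring and $B$ as in Section 2. Across each of the $n-1$ walls of $B$, select exactly $k$ neighbours. Red and blue neighbours lie across different walls, so we can include at least one of each colour. Define $a,b,c,r_\sigma$ using only the selected neighbours, and define $x_\sigma$ as before. Then $a+b+c=k(n-1)$ and $a,b\geq 1$. By the calculation (2), it suffices to prove that $r_\sigma\le x_\sigma$.

If $\sigma$ omits two nonconsecutive ranks, then $L_\sigma$ is complete bipartite, and the proof of (1) applies with $m=2$.

Otherwise $L_\sigma$ is the incidence graph of the points and lines of an interval of length three. Any two points lie on exactly one line, and each line has at least $k+1$ points. Write $B=(p,\ell)$. A pair counted by $r_\sigma$ consists, in some order, of selected flags $(p',\ell)$ and $(p,\ell')$. A point $z\ne p$ of $\ell'$ is not on $\ell$, and with $h=p'\vee z$ it gives the gallery
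$$(p',\ell),\quad (p',h),\quad (z,h),\quad (z,\ell'),\quad (p,\ell').$$
We obtain at least $kr_\sigma$ galleries. Each has an inner chamber in $X$, and all its inner chambers meet $B$ exactly in $\sigma$.

A given flag $(y,g)$ is an inner chamber of at most $k$ of these galleries. If $y$ is not on $\ell$, then $z=y$ and $\ell'=p\vee y$, so the choice of $p'$ determines the gallery. If $y$ is on $\ell$, then $p'=y$ and $h=g$, so the choice of $\ell'$ determines $z=g\wedge\ell'$ and hence the gallery. Therefore $kr_\sigma\le kx_\sigma$. ∎

## Appendix: existence of the parameters

This classical fact is needed to define $q$, both here and in [4], where it is quoted without proof. We include the standard argument.

In a generalized $m$-gon, let $x,z$ be vertices at distance $m$. Each neighbour of $x$ is at distance $m-1$ from $z$ and is joined to $z$ by a unique shortest path. So $\deg x$ is the number of paths of length $m$ between $x$ and $z$. By symmetry, $\deg x=\deg z$.

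Suppose that all degrees are at least three, and let $x\neq x'$ have a common neighbour $y$. Take a path of length $m-1$ from $y$ whose first edge is neither $yx$ nor $yx'$. Its end is at distance $m$ from both $x$ and $x'$, so $\deg x=\deg x'$. Thus the degree is constant on each vertex class.

Now take two adjacent chambers in a thick, locally finite, 2-spherical building. Their walls of type $s$ either coincide or are vertices of the same class in some $L_\sigma$. So these walls lie in equally many chambers. Since $G$ is connected, the same holds for any two walls of type $s$.
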